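# Sobolev homeomorphic extension by averaging: a short proof of Zhou's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a Jordan domain whose hyperbolic distance is $\phi$-integrable, where $\int^\infty dt/\phi(t)<\infty$. X. Zhou proved that every homeomorphism $\partial\mathbb D\to\partial\Omega$ then has a homeomorphic extension of class $W^{1,p}$ for all $p<2$. We give a short, self-contained proof. The extension is the Riemann map composed with a Beurling–Ahlfors average whose kernel is built from $\phi$. The proof gives an explicit energy bound and needs no doubling condition on $\phi$.

## 1. Introduction

Let $\mathbb D$ be the unit disk and let $\Omega\subset\mathbb C$ be a bounded Jordan domain. We write $h_\Omega$ for its hyperbolic distance, normalized by $h_{\mathbb D}(0,r)=\log\frac{1+r}{1-r}$. Area measure is $dA$, and matrices carry the Hilbert–Schmidt norm.

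**Theorem.** *Let $z_0\in\Omega$, and let $\phi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with*
$$\int_1^\infty\frac{dt}{\phi(t)}<\infty\qquad\text{and}\qquad\int_\Omega\phi\big(h_\Omega(z_0,z)\big)\,dA(z)<\infty .$$
*Then every homeomorphism $\gamma:\partial\mathbb D\to\partial\Omega$ extends to a homeomorphism $\Phi:\overline{\mathbb D}\to\overline\Omega$ that belongs to $W^{1,p}(\mathbb D,\mathbb C)$ for all $p\in[1,2)$.*

*More precisely, put*
$$w(t)=\min\{1+\phi(t),\,e^t\},\qquad L=\int_0^\infty\frac{dt}{w(t)},\qquad E=\int_\Omega w\big(h_\Omega(z_0,z)\big)\,dA(z).$$
*Then $L$ and $E$ are finite, $\Phi$ is a $C^1$ diffeomorphism of $\mathbb D\setminus\{0\}$ onto $\Omega\setminus\{z_0\}$, and*
$$\int_{\mathbb D}|D\Phi|^p\,dA\le\frac{8\,(144\,LE)^{p/2}}{2-p},\qquad 1\le p<2. \tag{1}$$

### Previous results

Homeomorphic $W^{1,p}$-extendability of every parametrization, for $p<2$, was proved by Verchota [10] for the disk, by Koski and Onninen [7] for rectifiable boundaries, and by Koskela, Koski and Onninen [5] for John disks. Bouchala, Jääskeläinen, Koskela, Xu and Zhou [2] proved the first assertion of the Theorem for $\phi(t)=t^q$, $q>1$.

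Zhou's main theorem [11, Theorem 1.4] is the first assertion under the additional hypotheses that $\phi$ is strictly increasing and satisfies the doubling condition $\phi(s+t)\le C(\phi(s)+\phi(t))$. A separate result [11, Theorem 1.5], which we do not reprove, shows that the condition $\int^\infty dt/\phi<\infty$ is sharp.

The proof in [11], the only earlier one I know, follows [2] and has three parts.

1. The Euclidean length of a hyperbolic geodesic is estimated by cutting it into infinitely many pieces and applying Koebe distortion estimates from [2] to each piece.
2. These estimates are summed over a dyadic family of disjoint crosscuts.
3. The homeomorphism is obtained from the crosscut extension theorem of Koski and Onninen [8, Theorem 3.1].

Two characterizations of extendability are also known. For $p>1$, Koski, Onninen and Xu [9] give one by an internal Douglas condition. Their extension is built cell by cell from dyadic geodesics, using the Gehring–Hayman theorem and a Lipschitz Schoenflies theorem. To apply it here one would still have to verify the Douglas condition. For $p=1$, Koskela, Li, Zhou and Zhu [6] show by a direct construction that all parametrizations extend exactly when $\Omega$ has finite inner diameter. They also show that this condition is insufficient for every $p>1$.

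### What is new

The main contribution is the proof. It replaces all three parts above, including the extension theorem, by one formula for $\Phi$ and two pointwise estimates. It uses no crosscuts, dyadic decomposition, gluing or distortion theorem. Apart from elementary real and complex analysis, it needs only the Riemann–Carathéodory theorem: *there is a homeomorphism $f:\overline{\mathbb D}\to\overline\Omega$, conformal in $\mathbb D$, with $f(0)=z_0$.*

Compared with the statement in [11], we also drop the doubling condition and obtain $C^1$ regularity off the origin and the bound (1), which is uniform in $\gamma$.

Several ingredients are borrowed. Composing a conformal or quasiconformal map with a suitable self-map of the disk is the strategy of [5, 6, 7]. Extension by one-sided averages is due to Beurling and Ahlfors [1]. It has been used with other kernels [3] and for maps that are not quasisymmetric [4]. Lemma 2 below is a maximal estimate of a standard kind. The new step is the choice of kernel in Lemma 1.

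### Notation

The function $w$ is continuous and nondecreasing, and $1\le w(t)\le e^t$. We have $L<\infty$ because $1/w\le 1/(1+\phi)+e^{-t}$. We have $E<\infty$ because $w\le1+\phi$ and $\Omega$ has finite area. Let $\mathbb H=\{x+iy:y>0\}$, let $\log^+=\max\{\log,0\}$, and set
$$\omega(v)=v\,w\Big(\log^+\frac1v\Big),\qquad v>0 .$$

## 2. The averaging extension

**Lemma 1.** *Let $\psi:\mathbb R\to\mathbb R$ be an increasing homeomorphism with $\psi(x+2\pi)=\psi(x)+2\pi$. There is a continuous injection $H=u+iv:\overline{\mathbb H}\to\overline{\mathbb H}$ with the following properties.*

*(i) $H=\psi$ on $\mathbb R$, $H(z+2\pi)=H(z)+2\pi$, and $v\to\infty$ uniformly in $x$ as $y\to\infty$.*

*(ii) In $\mathbb H$ the map $H$ is $C^1$ with positive Jacobian, $v>0$, and*
$$|DH|\le 2u_x,\qquad u_x\le 9L\Big(1+\frac1y\Big)\,\omega(v). \tag{2}$$

**Proof.** *The kernel.* Let $\tau:[0,1)\to[0,\infty)$ be the inverse of $t\mapsto\frac1L\int_0^t dr/w(r)$, so that $\tau'=L\,w(\tau)$. On $[0,1)$ put
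$$K=e^{-2\tau},\qquad k=-K'=2L\,w(\tau)\,e^{-2\tau}.$$
Then $0<k\le2L$ on $[0,1)$ and $\int_0^1k=1$. For every $T\ge0$,
$$k(s)\le 2L\big(w(T)K(s)+e^{-T}\big),\qquad 0\le s<1. \tag{3}$$
Indeed, if $\tau\le T$ then $w(\tau)\le w(T)$, and if $\tau>T$ then $w(\tau)e^{-2\tau}\le e^{-\tau}<e^{-T}$.

Extend $k$ by zero to $\mathbb R$, and extend $K$ by $K(s)=\int_s^\infty k$. Thus $K=1$ on $(-\infty,0]$ and $K=0$ on $[1,\infty)$.

*The map.* For $y\ge0$ define
$$a(x,y)=\int_0^1\psi(x-ys)\,k(s)\,ds,\qquad b(x,y)=\int_0^1\psi(x+ys)\,k(s)\,ds,$$
and
$$u=\frac{a+b}2,\qquad v=\frac{b-a}2 .$$
Then $H=u+iv$ is continuous, equals $\psi$ on $\mathbb R$, commutes with translation by $2\pi$, and has $v>0$ for $y>0$. Since $\psi(x)-x$ is bounded, $v=y\int_0^1sk(s)\,ds+O(1)$. This proves (i).

Both $a$ and $b$ increase strictly with $x$. As $y$ grows, $b$ increases strictly and $a$ decreases strictly. Take distinct points $(x,y)$ and $(x',y')$ with $y'\ge y$. If $x'\ge x$, then $b(x',y')>b(x,y)$. If $x'<x$, then $a(x',y')<a(x,y)$. Hence $H$ is injective.

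*The derivatives.* Let $d\psi$ be the Stieltjes measure of $\psi$. It has no atoms and gives positive mass to every nonempty open interval. For $y>0$ and $c\le x\le d$, Fubini's theorem gives
$$b=\psi(c)+\int_c^\infty K\Big(\frac{t-x}y\Big)d\psi(t),\qquad a=\psi(d)-\int_{-\infty}^dK\Big(\frac{x-t}y\Big)d\psi(t). \tag{4}$$
Fix $c<x<d$. The function $K$ is Lipschitz and is $C^1$ off $\{0,1\}$, and $d\psi$ has no atoms. So dominated convergence shows that $a$ and $b$ are $C^1$ and that we may differentiate under the integral sign. With $s=|t-x|/y$ we get
$$\begin{aligned}
b_x&=\frac1y\int_x^{x+y}k(s)\,d\psi(t),&\qquad b_y&=\frac1y\int_x^{x+y}s\,k(s)\,d\psi(t),\\
a_x&=\frac1y\int_{x-y}^{x}k(s)\,d\psi(t),&\qquad -a_y&=\frac1y\int_{x-y}^{x}s\,k(s)\,d\psi(t).
\end{aligned}$$
Thus $0<b_y\le b_x$ and $0<-a_y\le a_x$. It follows that the Jacobian $\frac12(a_xb_y-a_yb_x)$ is positive, and that
$$|DH|^2=\tfrac12\big(a_x^2+a_y^2+b_x^2+b_y^2\big)\le(a_x+b_x)^2=4u_x^2 .$$

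Finally, these formulas and (4) with $c=d=x$ give
$$y\,u_x=\frac12\int_{x-y}^{x+y}k(s)\,d\psi(t),\qquad v=\frac12\int_{x-y}^{x+y}K(s)\,d\psi(t).$$
Apply (3) with $T=\log^+(1/v)$, so that $e^{-T}\le v\le v\,w(T)=\omega(v)$. Since $\psi(x+y)-\psi(x-y)\le2y+2\pi$, we obtain
$$y\,u_x\le 2L\,w(T)\,v+L\,e^{-T}(2y+2\pi)\le L(2+2\pi+2y)\,\omega(v)\le9L(1+y)\,\omega(v).\qquad\blacksquare$$

## 3. A majorant for the Riemann map

Let $f$ be the Riemann map above, and put $F(\zeta)=f(e^{i\zeta})$ for $\zeta\in\overline{\mathbb H}$.

**Lemma 2.** *There is a $2\pi$-periodic Borel function $M:\mathbb R\to[0,\infty]$ with $\int_0^{2\pi}M=2E$ such that*
$$\omega(v)\,|F'(u+iv)|^2\le M(u)\qquad\text{for all }u\in\mathbb R,\ v>0. \tag{5}$$

**Proof.** Put $g(\zeta)=|F'(\zeta)|^2\,w\big(h_\Omega(z_0,F(\zeta))\big)$. This function is $2\pi$-periodic. By the change of variables $z=F(\zeta)$, its integral over $(0,2\pi)\times(0,\infty)$ is $E$.

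Let $B\subset\mathbb H$ be the open disk with center $u+iv$ and radius $v$. A point $\zeta=u+\xi+i\eta$ lies in $B$ exactly when $\xi^2+\eta^2<2\eta v$. For such a point $\eta<2v$, and
$$\frac1v<\frac{2\eta}{\xi^2+\eta^2},\qquad h_\Omega(z_0,F(\zeta))=\log\coth\frac\eta2\ge\log\coth v\ge\log^+\frac1v .$$
The sub-mean value inequality $|F'(u+iv)|^2\le\frac1{\pi v^2}\int_B|F'|^2\,dA$ therefore gives
$$\omega(v)\,|F'(u+iv)|^2\le\frac1{\pi v}\int_Bg\,dA\le\frac2\pi\int_0^\infty\!\!\int_{\mathbb R}g(u+\xi+i\eta)\,\frac{\eta}{\xi^2+\eta^2}\,d\xi\,d\eta=:M(u).$$
The function $M$ is $2\pi$-periodic. Since $\int_{\mathbb R}\frac{\eta\,d\xi}{\xi^2+\eta^2}=\pi$, Tonelli's theorem gives $\int_0^{2\pi}M=2E$. $\blacksquare$

## 4. Proof of the Theorem

Precomposing with complex conjugation if necessary, we may assume that the circle homeomorphism $f^{-1}\circ\gamma$ preserves orientation. Then $\gamma(e^{ix})=f(e^{i\psi(x)})$ for some $\psi$ as in Lemma 1. Let $H=u+iv$ be the map given by that lemma, and define
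$$\Psi(e^{iz})=e^{iH(z)}\quad(z\in\overline{\mathbb H}),\qquad\Psi(0)=0,\qquad\Phi=f\circ\Psi .$$

*$\Phi$ is a homeomorphic extension.* By Lemma 1(i), $\Psi:\overline{\mathbb D}\to\overline{\mathbb D}$ is well defined and continuous. It vanishes only at $0$. It is injective because $H(z')=H(z)+2\pi n=H(z+2\pi n)$ forces $z'=z+2\pi n$.

On $\partial\mathbb D$ the map $\Psi$ equals $f^{-1}\circ\gamma$, which covers $\partial\mathbb D$ and winds once around each point of $\mathbb D$. Hence $\Psi$ is onto, and by compactness it is a homeomorphism. So $\Phi:\overline{\mathbb D}\to\overline\Omega$ is a homeomorphism extending $\gamma$. By Lemma 1(ii), it is a $C^1$ diffeomorphism of $\mathbb D\setminus\{0\}$ onto $\Omega\setminus\{z_0\}$.

*The energy bound.* Put $G(z)=\Phi(e^{iz})=F(H(z))$. By (2) and (5),
$$|DG|^2\le4\,|F'(H)|^2u_x^2\le36L\Big(1+\frac1y\Big)\,\omega(v)\,|F'(H)|^2\,u_x\le36L\Big(1+\frac1y\Big)M(u)\,u_x .$$
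For fixed $y>0$, the function $x\mapsto u(x,y)$ is an increasing $C^1$ diffeomorphism of $[0,2\pi]$ onto an interval of length $2\pi$. Therefore
$$\int_0^{2\pi}|DG(x+iy)|^2\,dx\le72\,LE\Big(1+\frac1y\Big)\le144\,LE\,\max\Big\{1,\frac1y\Big\}. \tag{6}$$

Let $1\le p<2$. The derivative of $z\mapsto e^{iz}$ has modulus $e^{-y}$. Changing variables, and then using Hölder's inequality in $x$ together with (6), we get
$$\begin{aligned}
\int_{\mathbb D}|D\Phi|^p\,dA&=\int_0^\infty e^{-(2-p)y}\int_0^{2\pi}|DG|^p\,dx\,dy\\
&\le(2\pi)^{1-p/2}(144\,LE)^{p/2}\Big(\int_0^1y^{-p/2}\,dy+\int_1^\infty e^{-(2-p)y}\,dy\Big)\\
&\le\frac{3\sqrt{2\pi}}{2-p}\,(144\,LE)^{p/2}.
\end{aligned}$$
Since $3\sqrt{2\pi}<8$, this proves (1).

Finally, $\Phi$ is bounded, is $C^1$ in $\mathbb D$ along every line that misses the origin, and has partial derivatives in $L^p(\mathbb D)$. Integration by parts along horizontal and vertical lines shows that these are its weak derivatives. Hence $\Phi\in W^{1,p}(\mathbb D,\mathbb C)$. The map $\Phi$ does not depend on $p$, so the proof is complete. $\blacksquare$

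## 5. Remarks

**Why this kernel.** The classical Beurling–Ahlfors kernel is $k=1$ on $[0,1]$. With that kernel, if $d\psi$ is concentrated just to the left of $x+y$, then $v$ is arbitrarily small while $yu_x$ is not, so (2) fails. Inequality (3) repairs this by making $k$ small wherever its tail $K$ is small.

We also need $k$ to have compact support, since that is what gives $|DH|\le2u_x$. The hypothesis $\int^\infty dt/\phi<\infty$ makes the two requirements compatible: it is Osgood's condition for the solution of $\tau'=Lw(\tau)$ to blow up in finite time.

**The order $1/(2-p)$ in (1) is optimal.** Take $\Omega=\mathbb D$ and $0<\varepsilon<1$. Choose $\gamma$ so that it maps the two arcs of $\partial\mathbb D\cap\{\varepsilon\le|z-1|\le1\}$ to sets at distance at least $1$ from each other. Let $\Phi\in C(\overline{\mathbb D})\cap W^{1,p}(\mathbb D)$ be any extension of $\gamma$.

For almost every $\rho\in(\varepsilon,1)$, the integral of $|D\Phi|$ along the arc $\mathbb D\cap\{|z-1|=\rho\}$ is at least $1$. This arc has length at most $\pi\rho$, so Hölder's inequality gives
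$$\int_{\mathbb D}|D\Phi|^p\,dA\ge\int_\varepsilon^1(\pi\rho)^{1-p}\,d\rho\ge\frac{1-\varepsilon^{2-p}}{\pi(2-p)} .$$
Letting $\varepsilon\to0$ shows that no bound uniform in $\gamma$ can be smaller than $1/(\pi(2-p))$.

## References

[1] A. Beurling and L. Ahlfors, *The boundary correspondence under quasiconformal mappings*, Acta Math. 96 (1956), 125–142.

[2] O. Bouchala, J. Jääskeläinen, P. Koskela, H. Xu and X. Zhou, *Homeomorphic Sobolev extensions of parametrizations of Jordan curves*, J. Funct. Anal. 288 (2025), 110721; arXiv:2408.00506.

[3] R. Fefferman, C. Kenig and J. Pipher, *The theory of weights and the Dirichlet problem for elliptic equations*, Ann. of Math. 134 (1991), 65–124.

[4] C. Karafyllia and D. Ntalampekos, *Extension of boundary homeomorphisms to mappings of finite distortion*, arXiv:2102.00049 (2021).

[5] P. Koskela, A. Koski and J. Onninen, *Sobolev homeomorphic extensions onto John domains*, J. Funct. Anal. 279 (2020), 108719.

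[6] P. Koskela, C. Li, X. Zhou and Y. Zhu, *Homeomorphic Sobolev extensions to Jordan domains and the inner distance*, arXiv:2611.24317 (2026).

[7] A. Koski and J. Onninen, *Sobolev homeomorphic extensions*, J. Eur. Math. Soc. 23 (2021), 4065–4089.

[8] A. Koski and J. Onninen, *The Sobolev Jordan–Schönflies problem*, Adv. Math. 413 (2023), 108795.

[9] A. Koski, J. Onninen and H. Xu, *Characterizing Sobolev homeomorphic extensions via internal distances*, arXiv:2503.21132 (2025).

[10] G. C. Verchota, *Harmonic homeomorphisms of the closed disc to itself need be in $W^{1,p}$, $p<2$, but not $W^{1,2}$*, Proc. Amer. Math. Soc. 135 (2007), 891–894.

[11] X. Zhou, *Homeomorphic Sobolev extensions and integrability of hyperbolic metric*, arXiv:2506.10216 (2025).
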